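# Exact paramagnetic phase boundary of the chiral XY model on small-world lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider XY spins on a ferromagnetic ring with random shortcuts that carry random rotations. The cavity method gives two lines along which the paramagnet loses linear stability, but it cannot exclude an earlier first-order transition. We prove, without any replica-symmetric assumption, that these lines are the true phase boundary for rotations by $\pm\bar\omega$. The result holds for every $\bar\omega$, every ring coupling and every mixed Poisson degree distribution with finite branching ratio at least two. For sparser lattices it holds at $T\ge J/2.1$. For Gaussian rotations, and for $\bar\omega=0$ and $\pi/2$, it holds at all temperatures and connectivities.

## I. Introduction

Disordered spin systems on sparse graphs are usually studied with the replica or cavity method. For continuous spins the order parameter is a distribution of functions, and the equations have no general closed solution. One can still compute where the paramagnetic solution becomes unstable. Coolen *et al.* [1] did this for XY spins coupled by random rotations on Poisson graphs. Skantzos, Pérez Castillo and Hatchett [2] treated small-world lattices and obtained a paramagnet–ferromagnet (P–F) line and a paramagnet–spin-glass (P–SG) line. Later work on diluted vector spins [3,4] also rests on the cavity method.

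A stability calculation does not show that the transition occurs on these lines, and Ref. [1] explicitly sets first-order transitions aside. The concern is concrete, because averaging over the graph produces a mean-field interaction containing all harmonics. With no ring and no rotations, this is a model whose transition Mun and Rosenzweig [5] show to be continuous for $\beta J\le2.447\ldots$ and first order otherwise. The closest rigorous work on diluted glasses that we know treats Ising spins with symmetric couplings [6], or gives a variational threshold for finite spin sets [7].

Here we prove that the lines of Ref. [2] are exact in the ranges stated in the abstract. The proof separates the two instabilities. A compensated model, from which the mean interaction has been removed, feels only the P–SG line. We analyze it by planting, as in [7], and by bounding information flow on trees, as in [8]. The mean interaction is controlled by the Lebedev–Milin inequality. That idea is due, in the mean-field case, to [5], and we extend it to a correlated chain.

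Section II defines the model and states the results. Section III develops the method, Section IV applies it to the phase diagram, and Section V concludes.

## II. Definitions

The spins are angles $\theta_1,\dots,\theta_N$ on a ring, with

$$
H=-J_0\sum_i\cos(\theta_i-\theta_{i+1})-J\sum_{(i,j,\omega)\in G}\cos(\theta_i-\theta_j-\omega),\qquad J>0,\ J_0\ge0 .
$$

Sites carry i.i.d. weights $x_i>0$ with mean $c$ and finite variance, and $L=\sum_ix_i$. All statements hold for almost every weight sequence, which we fix. The shortcuts $G$ form a Poisson process on triples $e=(i,j,\omega)$ with intensity

$$\pi(de)=\frac{x_ix_j}{2L}\,K(d\omega),$$

where $K$ is an even probability law on the circle. This is the ensemble of [9]. Constant weights give Poisson degrees, and Pareto weights give scale-free degrees with exponent above 3. The mean shortcut degree is $\langle k\rangle=c$, and the branching ratio is $\kappa=(\langle k^2\rangle-\langle k\rangle)/\langle k\rangle\ge c$. The law used in [2] is the two-point law $K=\frac12(\delta_{\bar\omega}+\delta_{-\bar\omega})$.

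Integrals over angles are normalized to total mass one. Put

$$g(\theta)=\frac{e^{\beta J\cos\theta}}{I_0(\beta J)},\quad \lambda_n=\frac{I_n(\beta J)}{I_0(\beta J)},\quad \gamma_n=\int\cos n\omega\,K(d\omega),\quad w_n=\lambda_n\gamma_n .$$

Define $g_0$ and $\mu_n$ likewise with $J_0$, and write $\lambda=\lambda_1$, $\mu=\mu_1$. The P–F and P–SG lines of [2] are $F=1$ and $S=1$, where

$$F=\lambda\gamma_1A(\mu),\qquad S=\lambda^2A(\mu^2),\qquad A(y)=\kappa+\frac{2cy}{1-y}.$$

Deleting one ring bond changes Boltzmann weights by a bounded factor, so we work with the open chain. Its Gibbs law $P_0$ is a stationary Markov chain with kernel $g_0$. With $g_e=g(\theta_i-\theta_j-\omega)$, let

$$Z=\int dP_0\prod_{e\in G}g_e,\qquad \phi_N=\frac1N\mathbb E\log Z .$$

The free energy per spin satisfies $-\beta f=\log I_0(\beta J_0)+\frac c2\log I_0(\beta J)+\phi_N+o(1)$, so the paramagnetic value corresponds to $\phi_N\to0$. The magnetizations and overlaps are

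$$\nu_n=\frac1L\sum_ix_ie^{in\theta_i},\qquad R_n=\frac1L\sum_ix_ie^{in(\theta_i-\theta_i')} .$$

Brackets $\langle\cdot\rangle$ denote Gibbs averages over independent replicas $\theta,\theta'$. We write "whp" for "with probability tending to one".

**Theorem 1.** *Let $\beta J\le2.1$. Suppose that $\gamma_1\le0$ or $\gamma_2,\gamma_3\le\gamma_1$, as is true of every two-point law.*

*(a) If $F<1$ and $S<1$, then $\phi_N\to0$ and $\mathbb E\langle|R_1|^2\rangle\to0$.*

*(b) If $S<1<F$, then $\liminf\phi_N>0$. Moreover the system synchronizes: for some $m>0$, $\mathbb E\langle\mathbf 1\{|\nu_1|>m\}\rangle\to1$.*

*(c) If $F<1<S<1.01$, then $\limsup\phi_N<0$.*

*If $\kappa\ge2$, the restriction on $\beta J$ is automatic in all three cases.*

**Theorem 2.** *The first assertion of (b) holds for every $K$ and $\beta$. Assertion (a) holds, and $\limsup\phi_N<0$ whenever $F<1<S$, in each of these cases:*

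*(i) $|\gamma_n|\le\gamma_1^n$ for all $n\geq1$. This includes $\bar\omega=0$ and the wrapped Gaussian, wrapped Cauchy and uniform laws.*

*(ii) $\bar\omega=\pi/4$ and $\beta J\le10$.*

*(iii) $\bar\omega=\pi/2$ and $\lambda_2A(\mu_2)<1$. This condition holds on a neighborhood of $\{S\le1\}$.*

Below, $C$ denotes constants independent of $N$ and of the small field $h$ introduced later. The symbol $Z[B]$ denotes an integral restricted to a set $B$ of configurations. We write $D$ for relative entropy, and $D(\rho)=\int\rho\log\rho$ for a density on the circle.

## III. General method

### A. Inequalities on a chain

We use four classical facts.

- Turán's inequality $I_{n-1}I_{n+1}<I_n^2$ [10]. It gives $\lambda_{mn}\le\lambda_m^n$ and $\lambda_2<\lambda^2$.
- The function $s\mapsto I_{\sqrt{2s}}(b)/I_0(b)$ is the Laplace transform of an infinitely divisible law [11].
- Weissler's inequality $\operatorname{Ent}(f^2)\le2\sum_{n\in\mathbb Z}|n||f_n|^2$ [12]. Here $f_n$ are Fourier coefficients and $\operatorname{Ent}Y=\mathbb E\,Y\log(Y/\mathbb EY)$.
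- The Lebedev–Milin inequality $\log\int e^f\le\sum_{n\ge1}n|f_n|^2$, for real $f$ of mean zero [13].

**Lemma 1.** *We have $D(g*\rho)\le\lambda^2D(\rho)$. Also $\|g*f\|_{p'}\le\|f\|_p$ if $1<p\le p'$ and $p-1\ge\lambda^2(p'-1)$. The same holds for the image of $g$ under $\theta\mapsto m\theta$, with $\lambda_m$ in place of $\lambda$, and likewise for $g_0$.*

*Proof.* By infinite divisibility, the multipliers $\lambda_{m|n|}^t$ define a symmetric Markov semigroup, namely a subordinated Brownian motion. Its Dirichlet form satisfies

$$\sum_n(-\log\lambda_{m|n|})|f_n|^2\ge(-\log\lambda_m)\sum_n|n||f_n|^2\ge\tfrac12(-\log\lambda_m)\operatorname{Ent}(f^2).$$

The two claims are the entropy decay and the hypercontractivity implied by this logarithmic Sobolev inequality [14], evaluated at $t=1$. ∎

Let $A_N(y)=L^{-1}\sum_{ij}x_ix_jy^{|i-j|}$. By the law of large numbers, $A_N(y)\to A(y)$.

**Lemma 2.** *For $m,d\ge1$ and $0<t<1$,*

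$$\int dP_0\exp\Big(\frac{tL}{A_N(\mu_m)}\sum_{n=1}^d\frac{|\nu_{mn}|^2}{n}\Big)\le(1-t)^{-d}.\tag{1}$$

*Proof.* The angles $m\theta_i$ form a Markov chain to which Lemma 1 applies, so it suffices to take $m=1$. Assume $\mu>0$; otherwise the spins are independent and (2) below is immediate. Put

$$u_i=\sum_{j\le i}x_j\mu^{i-j},\qquad v_i=\sum_{j\ge i}x_j\mu^{j-i},\qquad s_i=u_i+v_i-x_i .$$

For a real trigonometric polynomial $f$ of mean zero, set $T_1=e^{x_1f}$ and $T_i=e^{x_if}(g_0*T_{i-1})$. Since $u_i=x_i+\mu u_{i-1}$, Hölder's inequality and Lemma 1 give

$$\|T_i\|_{s_i/u_i}\le\|e^{x_if}\|_{s_i/x_i}\|g_0*T_{i-1}\|_{s_i/(\mu u_{i-1})}\le\|e^{x_if}\|_{s_i/x_i}\|T_{i-1}\|_{s_{i-1}/u_{i-1}} .$$

Lemma 1 applies because the last two exponents are $1+v_i/(\mu u_{i-1})$ and $1+\mu v_i/u_{i-1}$. As $s_N=u_N$, iteration and the Lebedev–Milin inequality yield

$$\log\int dP_0\,e^{\sum_ix_if(\theta_i)}\le\sum_i\frac{x_i}{s_i}\log\int e^{s_if}\le LA_N(\mu)\sum_{n\ge1}n|f_n|^2.\tag{2}$$

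Take $f_n=\xi_n\sqrt{t/(nLA_N(\mu))}$ for $n\le d$, with independent standard complex Gaussians $\xi_n$. Exponentiating (2) and averaging over $\xi$ gives (1). ∎

### B. The compensated model on the ensemble

Averaging over the shortcuts gives $\mathbb E\prod_eg_e=e^{\Psi}$, where

$$\Psi=\int(g_e-1)\,d\pi=L\sum_{n\ge1}w_n|\nu_n|^2 .$$

Fix a cutoff $X$ and let $a_i=\min(x_i,X)$. For small $h\ge0$, define $dP_h\propto e^{2h\sum_ia_i\cos\theta_i}dP_0$. This is a Markov chain whose transition densities are uniformly bounded above and below. It therefore mixes exponentially, and its one-site densities are $1+O(h)$. The same is true on any subchain.

The *compensated model* has partition function

$$\Lambda_h=\int dP_h\,e^{-\Psi}\prod_eg_e$$

and Gibbs average $\langle\cdot\rangle_h$. In the *planted law* $Q_h$, one draws $\theta$ from $P_h$ and then draws $G$ with intensity $g_e\pi(de)$. Under $Q_h$, the graph has density $\Lambda_h$ with respect to its original law, and the posterior of $\theta$ is $\langle\cdot\rangle_h$. The relative entropy per site is $d_h=N^{-1}\mathbb E\Lambda_h\log\Lambda_h$.

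With $\Phi(y)=y\log y-y+1$, Wu's inequality [15] for positive functions of a Poisson process reads

$$\operatorname{Ent}Y\le\mathbb E\Big[Y\int\Phi\Big(\frac{Y(G+e)}{Y(G)}\Big)\pi(de)\Big].\tag{3}$$

**Lemma 3.** *Suppose $Y(\theta,G)$ changes by at most $C$ when a shortcut is added, and by at most $Cx_i$ when $\theta_i$ changes. Then $\log\mathbb Ee^{s(Y-\mathbb EY)}\le C's^2N$ for $|s|\le1$. This holds under $Q_h$, and also when $\theta\sim P_h$ is independent of $G$.*

*Proof.* Given $\theta$, apply (3) to $e^{sY}$ and integrate in $s$ (Herbst's argument). The total intensity is $O(N)$, so the bound holds conditionally on $\theta$.

The conditional mean changes by $O(x_i)$ with $\theta_i$, since only shortcuts at $i$ are affected. By mixing, its Doob martingale along the chain has increments at most $C\sum_{j\ge i}x_j\tau^{j-i}$ for some $\tau<1$. Their squares sum to $O(N)$, and Azuma's inequality completes the proof. ∎

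In particular, the logarithms of all our partition functions are within $o(N)$ of their means whp.

Adding a shortcut multiplies $\Lambda_h$ by $\langle g_e\rangle_h$, which is bounded above and below. Put $r=\sum_{n\ge1}\lambda_n|R_n|^2$. Fourier expansion and Cauchy–Schwarz give $\int(\langle g_e\rangle_h-1)^2d\pi\le CN\langle r\rangle_h$. Define

$$\psi(s)=\frac1N\log\mathbb E\Lambda_h^s,\qquad v_h(s)=\frac{\mathbb E\Lambda_h^s\langle r\rangle_h}{\mathbb E\Lambda_h^s}.$$

Applying (3) to $\Lambda_h^s$ gives $(\psi(s)/s)'\le Cv_h(s)$ for $0<s\le1$. The function $\psi$ is convex, with $\psi(1)=0$ and $\psi'(1)=d_h$, so $\psi(s)\ge-d_h$. Hence

$$d_h\le Cv_h(1),\qquad \frac1N\mathbb E\log\Lambda_h\ge-\frac{d_h}s-C\int_0^sv_h(u)\,du.\tag{4}$$

We also need the local structure of $Q_h$. Choose a root $o$ with probability $x_o/L$, and take the ball of fixed radius around it in the graph of chain bonds and shortcuts. The planted graph is a thinning of a spin-independent Poisson process of intensity $\|g\|_\infty\pi$. So whp the ball is a tree made of arcs that lie far apart along the chain.

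By mixing, the ball can then be coupled whp to the following branching process. The root lies in a sample of $P_h$. Each site $v$ has a Poisson family of shortcuts, each leading to a fresh rooted sample of $P_h$ with root spin $\theta'$. Their intensity is $x_vg(\theta_v-\theta'-\omega)$ times the product of $K(d\omega)$ and the law of the rooted sample. Two independent roots give independent processes.

### C. The compensated model for $S<1$

**Lemma 4.** *If $S<1$ and $h$ is small, then $\limsup_Nd_h\le Ch^4$.*

*Proof.* In the branching process, observe the labeled ball of radius $\ell$, its angles, and the spins at distance $\ell$. Let $\rho$ be the posterior density of $\theta_o$. For any spin with accompanying data, write

$$\mathcal D=\mathbb ED(\text{posterior})=D(\text{marginal})+I(\text{spin};\text{data}),$$

where $I$ is mutual information. Three rules govern this quantity.

1. Passing through a chain bond multiplies $\mathcal D$ by at most $\mu^2$, by Lemma 1.

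2. Suppose the joint density of a spin and its data is proportional to a product of at most four joint densities, each with its own data and with spin marginal $1+O(h)$. Then $\mathcal D\le(1+Ch)\sum_j\mathcal D_j+Ch^2$. Indeed, mutual information is subadditive over conditionally independent data. Also $I(\theta;Y)=\min_Q\mathbb E_\theta D(P_{Y|\theta}\|Q)$ grows by at most a factor $1+Ch$ when the prior changes by such a factor.

3. With a uniform prior on $\theta_v$, the shortcuts at $v$ and their subtrees contribute at most $x_v\mathbb ED(g*\rho')\le x_v\lambda^2\mathbb ED(\rho')$, where $\rho'$ is a child's posterior. Indeed, these data form a Poisson process of intensity $x_v(g*\rho')(\theta_v-\omega)$ times a probability law independent of $\theta_v$. Compare it with the process without the factor $g*\rho'$. The relative entropy is $x_v\mathbb E\Phi((g*\rho')(\theta_v-\omega))$, which we average over $\theta_v$.

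Apply these rules along the root's arc from both ends, treating each field $h$ as a factor with no data. For $\mathcal D_\ell=\limsup_N\mathbb ED(\rho)$ we obtain

$$\mathcal D_\ell\le\lambda^2\sum_{|j|<\ell}(1+Ch)^{|j|+1}\mu^{2|j|}\kappa_j\,\mathcal D_{\ell-|j|-1}+Ch^2+o_\ell(1).$$

Here $\kappa_0=\kappa$, $\kappa_j=c$ for $j\ne0$, and $\lambda^2\mathcal D_0$ means $D(g)$. The sequence is bounded because $D(g*\rho')\le D(g)$. Its upper limit thus satisfies $\mathcal D_\infty\le(S+Ch)\mathcal D_\infty+Ch^2$, and so $\mathcal D_\infty\le Ch^2$.

Now return to the finite graph, take two roots, and condition on all spins outside the interiors of their balls. The factor $e^{-\Psi}$ depends on an interior spin through

$$\exp\Big(-2x_v\operatorname{Re}\sum_{n\geq1}w_n\bar\nu_ne^{in\theta_v}+o(1)\Big).$$

The $\nu_n$ concentrate at their means, so this is the normalization of the Poisson likelihood in the branching process. The conditional law of the two root spins is therefore asymptotically the product of their tree posteriors. Jensen's inequality and Pinsker's bound $|\rho_n|^2\le2D(\rho)$ give

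$$\mathbb E_{Q_h}\langle|R_n|^2\rangle_h=\mathbb E_{Q_h}|\langle e^{in(\theta_o-\theta_{o'})}\rangle_h|^2\le(2\mathcal D_\ell)^2+o(1).$$

Sum over $n$ with weights $\lambda_n$, let $\ell\to\infty$, and use (4). ∎

The next lemma makes large overlaps exponentially unlikely. Its proof is in the spirit of the constrained free energy estimates of [16].

**Lemma 5.** *If $S<1$, then for each $\eta>0$ there is $\delta>0$ such that $\mathbb E\Lambda_0\langle\mathbf 1\{r>\eta\}\rangle_0\le e^{-\delta N}$ for large $N$.*

*Proof.* Choose $\epsilon>0$ with $(1+\epsilon)S<1$. Plant extra shortcuts $G'$ with base intensity $\epsilon x_ix_j\,d\omega/2L$. The union $G\cup G'$ is a model of the same kind, with $S$ replaced by $(1+\epsilon)S$. Telling $G$ from $G'$ gives no further information on $\theta$. By Lemma 4 and the chain rule, the law of $G'$ given $G$ has mean relative entropy $o(N)$ with respect to its unplanted law.

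Let $g'(\theta)=e^{2b\cos n\theta}/I_0(2b)$. The angles of $G'$ are uniform, so $\langle\prod_{e\in G'}g'_e\rangle_0$ has unplanted mean one. Its logarithm therefore has planted mean at most $o(N)$.

Given the planted $\theta$, the mean of $\sum_{e\in G'}\log g_e'(\theta')$ is

$$\frac{\epsilon L}2\big(2b\lambda_n|R_n(\theta,\theta')|^2-\log I_0(2b)\big).$$

By Jensen's inequality and $\log I_0(2b)\le b^2$, the variable

$$Y=\log\big\langle e^{\epsilon Lb\lambda_n|R_n(\theta,\cdot)|^2}\big\rangle_0$$

has planted mean at most $\epsilon Lb^2/2+o(N)$. By Lemma 3, $Y\le\epsilon Lb^2$ except with exponentially small probability. Take $b=\lambda_n\eta'/2$. Then the posterior probability of $|R_n|^2>\eta'$ is at most $e^{-\epsilon Lb^2}$.

Given $G$, the planted $\theta$ is itself a posterior sample. A union bound over finitely many $n$, with $\eta'$ small, proves the lemma. ∎

**Proposition 6.** *If $S<1$, then $\mathbb E\log\Lambda_0=o(N)$. Moreover $\liminf_NN^{-1}\mathbb E\log\Lambda_h\ge-o(h^2)$ as $h\to0$.*

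*Proof.* We have $\mathbb E\log\Lambda_h\le0$ and $v_h\le C$. Lemma 4 and (4) give the first claim as $s\to0$. With $s=h^2$ they give $\mathbb E\log\Lambda_h\ge-Ch^2N$ for large $N$.

Fix $\eta>0$. Since $dP_h/dP_0=e^{O(hN)}$, Lemma 5 holds for $\Lambda_h$ with $\delta/2$ once $h$ is small. For $0<u\le1$, Jensen's inequality then gives

$$\frac{\mathbb E\Lambda_h^u\langle\mathbf 1\{r>\eta\}\rangle_h}{\mathbb E\Lambda_h^u}\le\frac{(\mathbb E\Lambda_h\langle\mathbf 1\{r>\eta\}\rangle_h)^u}{e^{u\mathbb E\log\Lambda_h}}\le e^{-u(\delta/2-Ch^2)N}\to0 .$$

Thus $\limsup_Nv_h(u)\le\eta$. Taking $s=h^2/\sqrt\eta$ in (4) gives the lower bound $-C\sqrt\eta\,h^2$. ∎

### D. The compensated model for $S>1$

**Proposition 7.** *If $S>1$, then $\limsup N^{-1}\mathbb E\log\Lambda_0<0$.*

*Proof.* We first show $\liminf d_0>0$, using a Kesten–Stigum linear estimator [17].

Call $v$ *admissible* if $|v-o|\le\ell$ and $x_v\le X$. Let $A_*$ be the mean of $\sum_{v\text{ admissible}}x_v\mu^{2|v-o|}$. Choose $t<1$, $\ell$ and $X$ so that $t\lambda^2A_*$ has a limit greater than one. Split the planted graph into $G_1$ and $G_2$, assigning each shortcut to $G_1$ with probability $t$. Independently reveal each site with probability $\epsilon$, through an observation $V_i=\theta_i+\text{noise}$ with noise density $g$. Then $I(\theta;V)\le\epsilon ND(g)$.

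On the branching process of $G_1$, put $\xi_0=e^{iV_o}/(\epsilon\lambda)$ if $o$ is revealed, and $\xi_0=0$ otherwise. Define

$$\xi_{k+1}=\frac1{t\lambda A_*}\sum_{v\text{ admissible}}\mu^{|v-o|}\sum_{\text{shortcuts at }v}e^{i\omega}\xi_k(\text{child}).$$

The Poisson mean and variance formulas give

$$\mathbb E[\xi_k|\theta_o]=e^{i\theta_o},\qquad \mathbb E|\xi_{k+1}|^2\le\frac{\mathbb E|\xi_k|^2}{t\lambda^2A_*}+\Big(\frac{(2\ell+1)X}{A_*}\Big)^2 .$$

For large $k$, therefore, $\mathbb E|\xi_k|^2\le M$, with $M\geq1$ independent of $\epsilon$.

Let $\zeta_o$ be the conditional mean of $e^{i\theta_o}$ given $(G_1,V)$ in a ball that determines $\xi_k$. Then $|\zeta_o|\le1$. Rotation invariance gives $\mathbb E[\zeta_o|\theta_o]=ae^{i\theta_o}$ with $a=\mathbb E|\zeta_o|^2$, and Cauchy–Schwarz gives $a\ge1/M$.

Evaluate these local functions on the finite graph, setting them to zero where the ball is not a tree. Test $G_2$ with $f(e)=b\operatorname{Re}(e^{i\omega}\bar\zeta_i\zeta_j)$, where $b=\lambda/(2M^2)$. By the variational formula for entropy, the mean relative entropy of $G_2$ given $(G_1,V)$, with respect to its unplanted law, is at least

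$$(1-t)\,\mathbb E\int\big[f(g_e-1)-f^2\big]d\pi\ge\frac{(1-t)L}2\big(b\lambda a^2-b^2-o(1)\big)\ge\frac{(1-t)L\lambda^2}{8M^4}-o(N).$$

By the chain rule it is at most $Nd_0+I(\theta;V)$. Taking $\epsilon$ small proves $\liminf d_0>0$.

Finally, Jensen's inequality and Lemma 3 give

$$(1-s)\,\mathbb E\log\Lambda_0\le\log\mathbb E\Lambda_0^{1-s}=\log\mathbb E_{Q_0}\Lambda_0^{-s}\le(-sd_0+Cs^2)N .$$

A small fixed $s$ completes the proof. ∎

## IV. Application to the chiral XY model in small worlds

### A. Excluding competing order

To pass from $\Lambda_0$ to $Z$ we need the following property.

**(U)** For every $\epsilon>0$ there is $\delta>0$ such that $Z[\Psi>\epsilon N]\le e^{-\delta N}$ whp.

**Lemma 8.** *Each of the following conditions implies (U).*

*(U1) $A(\mu)\sup_nnw_n<1$.*

*(U2) $\sum_n\max(w_n,0)A(\mu_n)<1$.*

*(U3) For some $m\ge1$ and $y<1$ with $yA(\mu_m)<1$, we have $w_n=0$ unless $m$ divides $n$, and $|w_{mn}|\le y^n$ for all $n$.*

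*Proof.* Harmonics $n>d$ contribute at most $L\sum_{n>d}\lambda_n$ to $\Psi$, which is an arbitrarily small multiple of $N$. Under (U1), inequality (1) with $m=1$ therefore gives, for some $\tau>1$,

$$\int e^{\tau\Psi}dP_0\le e^{o(N)}.\tag{5}$$

Under (U2), the same bound follows from Hölder's inequality, with one factor per harmonic, each bounded by (1) with $d=1$. In both cases $\mathbb EZ[\Psi>\epsilon N]\le e^{-(\tau-1)\epsilon N+o(N)}$, which proves (U).

Under (U3), we average over the angles only. Call the result $\bar Z$; its shortcut factors have Fourier coefficients $w_n$. Replacing $\theta$ by $m\theta$, we may take $m=1$. Give each shortcut weight $y$ and each chain bond weight $\mu$, and multiply weights along paths. Let $\chi_i$ be the total weight of self-avoiding paths from $i$, and let $\Gamma$ be that of oriented cycles.

For $k\ge1$, paths with $k$ shortcuts have total expected weight at most $CN(yA_N(\mu))^{k-1}$. Cycles with $k$ shortcuts have expected weight at most $(yA_N(\mu))^k$. Hence, with probability at least $1/2$, we have $\Gamma\le C$ and $\sum_i\chi_i\le CN$.

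Fix $n$ and $\epsilon'>0$. Choose $X$ so large that the sites with $x_i>X$ or $\chi_i>X$ have total weight $\sum x_i\le\epsilon'L/2$. Put $b_i=0$ on these sites and $b_i=x_i/X$ elsewhere. For $h\le1/4$, insert into $\bar Z$ the factor

$$\prod_i\big(1+2hb_i\cos(n\theta_i-\alpha)\big).$$

Fourier expansion gives a sum over integer flows with equally many sources and sinks, each of strength $n$ and located where $b_i>0$. Every such flow decomposes, without cancellation, into oriented cycles and $n$ self-avoiding paths from each source. The decomposition determines the flow, so the sum is at most

$$\prod_{\text{cycles}}(1-\text{weight})^{-1}\prod_{i:\,b_i>0}(1+h^2\chi_i^n)\le\exp\Big(\frac{\Gamma}{1-y}+h^2X^nN\Big).$$

If $|\nu_n|>\epsilon'$, then for one of four equally spaced values of $\alpha$ the inserted factor is at least $\exp(h\epsilon'L/2X-4h^2N)$. For small $h$, it follows that $\bar Z[|\nu_n|>\epsilon']$ is exponentially small.

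Finitely many such sets cover $\{\Psi>\epsilon N\}$. Markov's inequality thus gives the bound in (U) with probability at least $1/3$. Concentration of $\log Z[\Psi>\epsilon N]$ (Lemma 3) upgrades this to whp. ∎

### B. The paramagnetic phase and the P–SG line

**Proposition 9.** *Assume (U). If $S<1$, then $\phi_N\to0$ and $\mathbb E\langle|R_1|^2\rangle\to0$. If $S>1$, then $\limsup\phi_N<0$.*

*Proof.* By definition,

$$e^{-\epsilon N}\Lambda_0[|\Psi|\le\epsilon N]\le Z\le e^{\epsilon N}\Lambda_0+Z[\Psi>\epsilon N].\tag{6}$$

For $S>1$, the claim follows from the upper bound and Proposition 7.

Let $S<1$. The quantity $\mathbb E\Lambda_0[|\Psi|>\epsilon N]=P_0(|\Psi|>\epsilon N)$ is exponentially small by Lemma 3, since $\Psi$ has bounded mean under $P_0$. By Proposition 6, $\Lambda_0=e^{o(N)}$ whp. Thus (6) gives $\phi_N\to0$. Finally,

$$Z^2\langle\mathbf 1\{r>\eta\}\rangle\le e^{2\epsilon N}\Lambda_0^2\langle\mathbf 1\{r>\eta\}\rangle_0+2Z\cdot Z[\Psi>\epsilon N].$$

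For small $\epsilon$, both terms are exponentially small whp, by Lemma 5 and (U). Hence $\mathbb E\langle r\rangle\to0$. ∎

### C. The P–F line

**Proposition 10.** *If $S<1<F$, then $\liminf\phi_N>0$. If also $\sum_{n\ge2}\lambda_nA(\mu_n)<1$, the system synchronizes in the sense of Theorem 1(b).*

*Proof.* Write $Z=\Lambda_h\langle e^W\rangle_h$, with $W=\Psi-\log(dP_h/dP_0)$. Let

$$B=\frac1L\sum_{ij}x_ia_j\mu^{|i-j|},\qquad B'=\frac1L\sum_{ij}a_ia_j\mu^{|i-j|}.$$

Exponential mixing bounds the third cumulants uniformly. Taylor expansion in $h$ therefore gives

$$\mathbb E_{P_h}\nu_1=hB+O(h^2),\qquad \mathbb E_{P_h}\nu_n=O(h^2)\ \ (n\ge2),\qquad D(P_h\|P_0)=h^2LB'+O(h^3N).$$

As $N\to\infty$ and then the cutoff $X\to\infty$,

$$w_1B^2-B'\to A(\mu)(F-1)>0 .$$

Fix $X$ large. For small $h$, the typical value of $W$ under $P_h$ then exceeds $2bh^2N$, with $b>0$ independent of $h$.

Apply Lemma 3 to $h^{-1}\log(dP_h/dP_0)$ and to $L(\sum_n\lambda_n|\nu_n-\mathbb E_{P_h}\nu_n|^2)^{1/2}$. The latter has mean $O(\sqrt N)$. Deviations of these two quantities by at most $\epsilon hN$ change $W$ by at most $C\epsilon h^2N$. Consequently

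$$\mathbb E\Lambda_h[W<bh^2N]=P_h(W<bh^2N)\le e^{-b'h^2N},$$

with $b'>0$ also independent of $h$. By Proposition 6, $\Lambda_h\ge e^{-o(h^2)N}$ whp. For a small fixed $h$, the set $\{W<bh^2N\}$ is therefore negligible in $\Lambda_h$, and $Z\ge e^{bh^2N/2}$ whp.

Under the additional hypothesis, (5) holds with the first harmonic removed from $\Psi$. Hence $\mathbb EZ[|\nu_1|\le m]\le e^{Lm^2+o(N)}$. For small $m$ this is exponentially smaller than $Z$. ∎

### D. Phase diagrams

It remains to check (U). Put $b=\beta J$ and $t_n=I_n(b)/I_{n-1}(b)$. The Bessel recurrence is $t_n=b/(2n+bt_{n+1})$, so $t_n\le b/2n$.

*Proof of Theorem 1.* For $b\le2.1$ we have $bt_3\ge b^2/(6+b^2/8)\ge b^2/6.6$. Thus

$$t_2\le\frac b{4+b^2/6.6}\le0.45,\qquad \frac{\lambda_2}{\lambda^2}=\frac{t_2}{t_1}\le\frac{2+b^2/4}{4+b^2/6.6}\le\frac23 .$$

Both fractions in $b$ increase on this interval, so it suffices to evaluate them at $b=2.1$. Also $t_3\le0.35$, and $t_n\le0.27$ for $n\ge4$. It follows that

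$$\sum_{n\ge2}\lambda_n\le0.99\lambda^2,\qquad 2\lambda_2,\ 3\lambda_3\le\lambda,\qquad n\lambda_n\le0.26\lambda^2\quad(n\ge4).$$

Since $\mu_n\le\mu^2$ for $n\ge2$, the first inequality gives $\sum_{n\ge2}\lambda_nA(\mu_n)\le0.99S$. With Proposition 10, this proves (b).

Now let $F<1$ and $S<1.01$. If $\gamma_1\le0$, the same bound gives (U2). If $\gamma_1>0$, the hypothesis on $K$ gives $nw_nA(\mu)\le F$ for $n\le3$. Moreover, since $\kappa\geq c$,

$$A(\mu)=\kappa-c+c\,\frac{1+\mu}{1-\mu}\le2A(\mu^2).$$

So $nw_nA(\mu)\le0.52S$ for $n\ge4$, and (U1) holds. Proposition 9 now proves (a) and (c).

A two-point law with $\gamma_1>0$ has $\gamma_2=2\gamma_1^2-1\le\gamma_1$ and $\gamma_3=4\gamma_1^3-3\gamma_1\le\gamma_1$, as claimed. Finally, $\lambda$ increases with $b$, and at $b=2.1$ we have $\lambda\ge2.1/(2+2.1\times0.45)>0.713$. Hence $\kappa\ge2$ and $b\ge2.1$ force $S>1.01$. ∎

*Proof of Theorem 2.* The first assertion is Proposition 10. For the others we verify (U) and apply Proposition 9.

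In case (i), $|w_n|\le w_1^n$, so $F<1$ gives (U3) with $m=1$.

In case (iii), the odd coefficients vanish and $|w_{2n}|\le\lambda_2^n$, which gives (U3) with $m=2$. Turán's inequality shows that $\lambda_2A(\mu_2)<S$.

In case (ii), $\gamma_n\le0$ for $2\le n\le6$, and $\gamma_7=\gamma_1=1/\sqrt2$. The recurrence and $t_n\le t_{n-1}$ give $t_n\le\sqrt{1+u^2}-u$ with $u=(n-1)/10$. Multiplying these bounds yields $7\lambda_7<0.92\lambda$, and $n\lambda_n<0.55\lambda$ for $n\ge8$. Thus $\sup_nnw_n=w_1$, and (U1) is exactly $F<1$. ∎

Let $T_F$ and $T_{SG}$ be the temperatures at which $F=1$ and $S=1$, taken to be zero if there is no solution. Suppose they differ. In the ranges covered by the theorems, the free energy equals the analytic paramagnetic expression above

$$T_c=\max(T_F,T_{SG})$$

and departs from it immediately below. So $T_c$ is the exact transition temperature.

For example, take Poisson shortcuts with Gaussian rotations and $J_0>0$. As $c\to0$, the expansion $1-\mu\sim1/(2\beta J_0)$ gives $T_c\sim2cJ_0\max(2\gamma_1,1)$. The transition lies on the P–F line if $\gamma_1>1/2$ and on the P–SG line if $\gamma_1<1/2$.

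## V. Conclusions

The bifurcation lines of Ref. [2] locate a linear instability within a one-state ansatz. We have shown that they bound the paramagnetic phase of the actual quenched system, with no earlier first-order transition. For mixed Poisson lattices with $\kappa\ge2$, this settles the whole boundary for every rotation angle and ring coupling. For the three angles plotted in [2], it covers $\bar\omega=0$ and $\pi/2$ completely, and $\bar\omega=\pi/4$ down to $T=J/10$.

Several questions remain open. We have not treated a general $\bar\omega$ when both $\kappa<2$ and $T<J/2.1$, nor degree distributions that are not mixed Poisson. Beyond the P–SG line we prove that the free energy leaves the paramagnetic branch, but we do not determine the structure of the glassy state. The boundary between the two ordered phases is also outside the reach of these arguments.
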